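\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Complex}{\mathbb C}
\newcommand{\Real}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\pr}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Intermediate branches of the Monge-Amp\`ere equation]{Optimal regularity for the intermediate branches of the real and complex homogeneous Monge-Amp\`ere equations}
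\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32W20, 32F10, 35J70, 35B65.}

\begin{abstract}
Let $\lambda_1\leq\cdots\leq\lambda_n$ be the eigenvalues of the real or complex Hessian of a function on the unit ball of $\Real^n$ or $\Complex^n$, $n\geq3$. For $1<j<n$ we prove that Lipschitz continuity is the optimal regularity in the Dirichlet problem for $\lambda_j=0$: a cubic polynomial as boundary value already gives a solution which is not differentiable at the centre. In the real case we show that singularities persist on open sets of boundary values.
\end{abstract}

\maketitle \tableofcontents

\section{Introduction and statement of the main results}

Let $B$ be the unit ball of $\Complex^n$ and let $g$ be a smooth function on $\pr B$. By a classical theorem of Bedford-Taylor~\cite{BT76}, the plurisubharmonic solution of the homogeneous complex Monge-Amp\`ere equation with boundary value $g$ is of class $C^{1,1}$ in $B$. Krylov~\cite{Kr89} extended this to strictly pseudoconvex domains and up to the boundary. For convex solutions of the real equation, see Trudinger-Urbas~\cite{TU84}, Caffarelli-Nirenberg-Spruck~\cite{CNS86} and Oberman-Silvestre~\cite{OS11}.

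These theorems concern one branch of the equation. If $Hu$ is the real or complex Hessian of $u$, with eigenvalues $\lambda_1\leq\cdots\leq\lambda_n$, then $\det Hu=0$ splits into the $n$ degenerate elliptic equations
\begin{equation}\label{e-main}
\lambda_j(Hu)=0,\qquad j=1,\ldots,n.
\end{equation}
The convex or plurisubharmonic branch is $j=1$, and $j=n$ is obtained from it by changing the sign of $u$. The remaining complex branches are the equations of maximal $q$-plurisubharmonic functions, $q=j-1$. Their Dirichlet problem was solved in the class of continuous functions by Hunt-Murray~\cite{HM78} and Slodkowski~\cite{Sl84}. Harvey-Lawson~\cite{HL09} solved it for all branches, real and complex, and Blanc-Rossi~\cite{BR19} identified the real solutions as values of two-player games. This existence theory leaves open the following

\begin{que}\label{q-main}
Let $1<j<n$. Does the Bedford-Taylor theorem, or its real counterpart, hold for \eqref{e-main}? Is a solution on the ball with smooth boundary value at least of class $C^1$ in the interior?
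\end{que}

The question is delicate because an intermediate eigenvalue is neither a convex nor a concave function of the matrix, and is not uniformly elliptic. The average of two subsolutions need not be a subsolution, so the second difference argument of \cite{BT76} is unavailable. The interior H\"older estimates of Ferrari-Vitolo~\cite{FV20} and Blanc-Han-Parviainen-Ruosteenoja~\cite{BHPR23} for weighted sums of eigenvalues need positive weights on $\lambda_1$ and $\lambda_n$. In the other direction, any continuous function of one real coordinate solves \eqref{e-main} when $1<j<n$. This says nothing about Question~\ref{q-main}, since the singularities of such a function reach the boundary.

The closest earlier examples known to us come from convex geometry. Martinez-Maure~\cite{MM01} and Panina~\cite{Pa05} disproved a conjecture of A.~D.~Alexandrov by constructing nonlinear functions on $\Real^3$, homogeneous of degree one and respectively $C^2$ and $C^\infty$ outside the origin, whose middle eigenvalue vanishes there. These have an isolated singular point, and can be read as a negative answer to Question~\ref{q-main} for the real equation with $n=3$. By a theorem of Alexandrov they cannot be real analytic on the sphere (see \cite{HNY03}), and adding dummy variables moves their singularities to the boundary. For other nonconvex equations, singular solutions were found by Nadirashvili-Vl\u{a}du\c{t}~\cite{NV07} and Mooney-Savin~\cite{MS24}. For subsolutions of the complex equation \eqref{e-main}, Diederich-Forn{\ae}ss~\cite{DF85} discovered that corners cannot always be smoothed.

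Our mechanism is easiest to see in $\Real^3$. A solution of $\lambda_2=0$ satisfies the maximum and minimum principles with respect to affine functions on every plane. Use coordinates $(y_1,y_2,t)$ and take
\[g=(y_1^2-y_2^2)t+t^2\]
on the unit sphere. On the three coordinate planes $t=0$, $y_2=0$, $y_1=0$ we have $g=0$, $g\geq t$, $g\geq-t$, respectively. Therefore $u(0)\leq0$ and $u(0,0,t)\geq\abs{t}$. The three conditions conflict with differentiability only where all three planes meet, and this point is not on the sphere.

In this paper we answer Question~\ref{q-main} negatively for every intermediate branch, real or complex, in every dimension, and with polynomial data. We also obtain singular sets of codimension one, and prove that in the real case $C^{1,1}$ regularity fails on an open set of boundary values.

\subsection{Notation}

The letter $\K$ stands for $\Real$ or $\Complex$. Subspaces of $\K^n$ and their dimensions are taken over $\K$, whereas \emph{affine functions} are real valued and $\Real$-affine. We write $B$ for the open unit ball of $\K^n$ and $S=\pr B$. For a real valued $C^2$ function $\varphi$ we put $H\varphi=D^2\varphi$ if $\K=\Real$, and $H\varphi=(\pr^2\varphi/\pr z_k\pr\ol z_l)$ if $\K=\Complex$. Once $j$ is fixed, we put $m=n-j$ and write
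\[x=(y,t),\qquad y\in\K^j,\quad t\in\K^m.\]
Thus $1<j<n$ means $j\geq2$ and $m\geq1$.

\subsection{Viscosity solutions}

\begin{defn}\label{d-visc}
An upper semicontinuous function $u$ on an open subset of $\K^n$ is a \emph{subsolution} of \eqref{e-main} if $\lambda_j(H\varphi(x))\geq0$ whenever $\varphi$ is $C^2$ and $u-\varphi$ has a local maximum at $x$. A lower semicontinuous function $u$ is a \emph{supersolution} if $\lambda_j(H\varphi(x))\leq0$ whenever $u-\varphi$ has a local minimum at $x$. A \emph{solution} is a continuous function with both properties.
\end{defn}

These notions are preserved by translations, by orthogonal or unitary changes of variables, by multiplication with positive constants, and by addition of affine functions. Replacing $u$ by $-u$ exchanges subsolutions and supersolutions, and replaces $j$ by $n-j+1$.

\begin{defn}
A smoothly bounded domain $\Omega\Subset\K^n$ is \emph{admissible} if it has a smooth defining function $\rho$ with $H\rho>0$ on $\ol\Omega$.
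\end{defn}

So admissible means uniformly convex if $\K=\Real$, and strictly pseudoconvex if $\K=\Complex$. On such a domain each $g\in C(\pr\Omega)$ is the boundary value of exactly one solution in $C(\ol\Omega)$ (see Theorem~\ref{t-HL}). We denote this solution by $u_g$.

\subsection{The main results}

The optimal regularity is given by

\begin{thm}\label{main}
Let $\K=\Real$ or $\Complex$ and $1<j<n$. If $\Omega$ is admissible and $g\in C^2(\pr\Omega)$, then $u_g$ is Lipschitz on $\ol\Omega$. For $\Omega=B$ and
\begin{equation}\label{e-g0}
g_0(y,t)=\bigl(\abs{y_1}^2-\abs{y_2}^2\bigr)\re t_1+\abs{t}^2,
\end{equation}
the solution $u_{g_0}$ is not differentiable at the origin.
\end{thm}

No special feature of the ball is responsible for this, and the singular set can be large.

\begin{thm}\label{main1}
Let $\K=\Real$ or $\Complex$ and $1<j<n$. Let $\Omega$ be an admissible domain containing the origin, and let $f$ be the maximum of finitely many $\Real$-linear functions on $\K^{m}$. Then there is $g\in C^\infty(\pr\Omega)$ such that $u_g(y,t)=f(t)$ in a neighborhood of the origin.
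\end{thm}

Taking $f=\abs{\re t_1}$, we get a gradient which jumps across a piece of a real hyperplane. The proofs of these two theorems use exact equalities, which a perturbation of $g$ destroys. One might therefore hope for regularity with generic data. The next theorem excludes this.

\begin{thm}\label{main2}
Let $\K=\Real$, $1<j<n$ and $\Omega=B$. There are a quartic polynomial $g_*$ and $\eta>0$ with the following property. If $g\in C^1(S)$ and $\norm{g-g_*}_{C^1(S)}<\eta$, then either $u_g\notin C^1(B)$, or $\nabla u_g(B)$ contains the ball $\set{\abs{\xi}<\eta}$. In both cases
\[u_g\notin W^{2,p}_{\rm loc}(B)\quad\mbox{for every $p>n$}.\]
\end{thm}

On a cylinder we can prove that a whole crease survives perturbation. Let $D$ be the open unit ball of $\Real^{n-1}$, $n\geq3$, and let $Z=D\times\Real$. Fix $\sigma\in C^\infty(\pr D)$ with $\abs{\sigma}\leq1$, such that $\sigma=1$ where $y_1^2\geq\frac34$ and $\sigma=-1$ where $y_2^2\geq\frac34$. Put
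\[\gamma_*(y,t)=\sigma(y)\sin t+\sigma(y)^2-1,\qquad (y,t)\in\pr Z.\]

\begin{thm}\label{main3}
Let $\K=\Real$ and $j=n-1\geq2$. Let $\gamma\in C^2(\pr Z)$ have bounded derivatives up to order two, and suppose that
\[\abs{\gamma-\gamma_*}\leq\tfrac1{200},\qquad \pr_t^2\gamma\geq-\tfrac32.\]
Then \eqref{e-main} has a unique solution $u\in C(\ol Z)$ with $u=t^2+\gamma$ on $\pr Z$ and $u-t^2$ bounded. It is convex in $t$, and for every $\abs{y}\leq\frac14$ the derivative of $u(y,\cdot)$ has a jump of size at least $\frac15$.
\end{thm}

The assumptions hold in a $C^2$ neighborhood of $\gamma_*$. The conclusion implies that the points where $u$ is not differentiable form a set of positive $(n-1)$-dimensional Hausdorff measure. A change of sign gives the corresponding statement for $j=2$.

\begin{rem}
We do not know whether the second alternative in Theorem~\ref{main2} ever occurs. We also do not prove stability of the singularities when $\K=\Complex$.
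\end{rem}

\subsection{The outline of the proofs}

A solution of \eqref{e-main} is bounded from above by its boundary values on each $j$-dimensional affine subspace, and from below on each $(n-j+1)$-dimensional one. For Theorems~\ref{main} and~\ref{main1} we arrange that two lower bounds with different slopes meet one upper bound in the interior only.

For Theorem~\ref{main2} we keep only the topological content of this arrangement. The solution is almost nonpositive on the disc $\set{t=0}$ and almost nonnegative on the disc $\set{y=0}$, and the boundaries of these discs are linked. If $u_g$ is $C^1$, a saddle point argument produces a critical point of $u_g-\langle\xi,\cdot\rangle$ for every small $\xi$. We keep this point away from the boundary by comparing $u_g$ with its rotations. The gradient image then has positive measure, although $\det D^2u_g=0$ wherever the Hessian exists.

For Theorem~\ref{main3} we decompose $u$ according to its slope $\tau$ in the $t$ direction. The resulting function $W(y,\tau)$ is separately concave. We then apply the comparison principle to the region where the slope lies in a small window, and find that this region has empty fibres over $\set{\abs{y}\leq\frac14}$.

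Section 2 contains the comparison principles and the Lipschitz estimate. Theorems~\ref{main} and~\ref{main1} are proved in section 3. Section 4 gives the boundary estimate which is used in section 5 to prove Theorem~\ref{main2}. Sections 6 and 7 deal with the cylinder, and section 8 gives two further examples.

\section{Comparison principles}

We use the following theorem of Harvey-Lawson~\cite{HL09}. In the complex case it goes back to \cite{HM78} and \cite{Sl84}.

\begin{thm}\label{t-HL}
Let $1\leq j\leq n$.
\begin{enumerate}
\item[(i)] Let $\Omega$ be a bounded open set. Let $u$ be upper semicontinuous and $v$ lower semicontinuous on $\ol\Omega$, and assume that they are respectively a subsolution and a supersolution in $\Omega$. If $u\leq v$ on $\pr\Omega$, then $u\leq v$ on $\ol\Omega$.
\item[(ii)] If $\Omega$ is admissible and $g\in C(\pr\Omega)$, there is a unique solution $u_g\in C(\ol\Omega)$ with boundary value $g$.
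\end{enumerate}
\end{thm}

In particular,
\begin{equation}\label{e-stab}
\sup_{\ol\Omega}\abs{u_g-u_{g'}}\leq\sup_{\pr\Omega}\abs{g-g'}.
\end{equation}
The next lemma is known in various forms (see \cite{HM78}, \cite{HL09}, \cite{BR19}). We include the short proof.

\begin{lem}\label{l-plane}
Let $\Omega$ be a bounded open set, let $u\in C(\ol\Omega)$ be a solution in $\Omega$, let $P$ be an affine subspace, and let $\ell$ be an affine function.
\begin{enumerate}
\item[(i)] If $\dim P=j$ and $u\leq\ell$ on $P\cap\pr\Omega$, then $u\leq\ell$ on $P\cap\ol\Omega$.
\item[(ii)] If $\dim P=n-j+1$ and $u\geq\ell$ on $P\cap\pr\Omega$, then $u\geq\ell$ on $P\cap\ol\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (ii) is statement (i) for $-u$. In (i) we may assume $P=\set{t=0}$. Suppose that $u-\ell$ is positive somewhere on $P\cap\ol\Omega$. For small $\varepsilon>0$, all maximum points of $u-\ell+\varepsilon\abs{y}^2$ on $P\cap\ol\Omega$ lie in $\Omega$. Put
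\[\varphi_N=\ell-\varepsilon\abs{y}^2+N\abs{t}^2.\]
As $N\to\infty$, the maximum points of $u-\varphi_N$ on $\ol\Omega$ accumulate only at the preceding maximum points. Hence they lie in $\Omega$ for $N$ large. But $H\varphi_N$ has $j$ negative eigenvalues, which contradicts Definition~\ref{d-visc}.
\end{proof}

The Lipschitz bound follows from the translation argument of Walsh~\cite{Wa68}.

\begin{prop}\label{p-lip}
If $\Omega$ is admissible and $g\in C^2(\pr\Omega)$, then $u_g$ is Lipschitz on $\ol\Omega$.
\end{prop}

\begin{proof}
Extend $g$ to a compactly supported $C^2$ function $G$. For $A$ large we have $H(G+A\rho)\geq0$ and $H(G-A\rho)\leq0$ on $\ol\Omega$. By Theorem~\ref{t-HL},
\[G+A\rho\leq u_g\leq G-A\rho.\]
Thus there is $L>0$ such that $\abs{u_g(x)-u_g(x')}\leq L\abs{x-x'}$ for $x\in\ol\Omega$ and $x'\in\pr\Omega$. Given $h\in\K^n$, the functions $u_g$ and $u_g(\cdot+h)$ are solutions in $\Omega\cap(\Omega-h)$, and differ by at most $L\abs{h}$ on the boundary of this set. By Theorem~\ref{t-HL} the same bound holds inside.
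\end{proof}

\section{The proofs of Theorem~\ref{main} and Theorem~\ref{main1}}

In the rest of the paper, $1<j<n$. Consider the subspaces
\begin{equation}\label{e-planes}
P_0=\set{t=0},\qquad P_i=\set{y_k=0\mbox{ for all }k\neq i},\quad i=1,2.
\end{equation}
Then $\dim P_0=j$, $\dim P_1=\dim P_2=n-j+1$ and $P_1\cap P_2=\set{y=0}$.

\begin{proof}[Proof of Theorem~\ref{main}]
The first assertion is Proposition~\ref{p-lip}. On $P_1\cap S$ we have $\abs{y_1}^2=1-\abs{t}^2$, so that
\[g_0=\re t_1+\abs{t}^2(1-\re t_1)\geq\re t_1.\]
In the same way $g_0\geq-\re t_1$ on $P_2\cap S$. Finally $g_0=0$ on $P_0\cap S$. Lemma~\ref{l-plane} gives
\begin{equation}\label{e-pinch}
u_{g_0}(y,0)\leq0,\qquad u_{g_0}(0,t)\geq\abs{\re t_1}.
\end{equation}
Hence $u_{g_0}(0)=0$. For $t=(s,0,\ldots,0)$ with $s$ real we get $u_{g_0}(0,t)+u_{g_0}(0,-t)\geq2\abs{s}$, which is incompatible with differentiability at $0$.
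\end{proof}

A more flexible version of this construction is

\begin{prop}\label{p-corner}
Let $\Omega$ be an admissible domain containing $\set{\abs{y}\leq R,\ \abs{t}\leq R}$. Let $\Lambda(y,t)$ be affine in $t$, with coefficients which are smooth bounded functions of $y\in\K^j$. Then there is $g\in C^\infty(\pr\Omega)$ with the following two properties.
\begin{enumerate}
\item[(i)] If $(y,t)\in\ol\Omega$ and $\abs{t}\leq R/2$, then $u_g(y,t)\leq\sup_{y'}\Lambda(y',t)$.
\item[(ii)] Let $L\subset\K^j$ be an affine line, and suppose that $\Lambda(y,\cdot)$ equals a fixed function $\ell$ for all $y\in L$ with $\abs{y}\geq R$. Then $u_g(y,t)\geq\ell(t)$ on $(L\times\K^m)\cap\ol\Omega$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M$ be an upper bound for $\abs{\Lambda}$ on $\K^j\times\set{\abs{t}\leq\operatorname{diam}\Omega}$. Take a smooth function $\kappa(t)\geq0$ which vanishes for $\abs{t}\leq R/2$ and equals $2M$ for $\abs{t}\geq R$. Put $g=\Lambda+\kappa$.

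Property (i) follows from Lemma~\ref{l-plane}(i), applied to the subspaces on which $t$ is constant. For (ii), let $(y,t)\in\pr\Omega$ with $y\in L$. Either $\abs{y}>R$, and then $g\geq\Lambda=\ell(t)$. Or $\abs{t}>R$, and then $g\geq M\geq\ell(t)$. Since $L\times\K^m$ has dimension $n-j+1$, Lemma~\ref{l-plane}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Write $f=\max(\ell_1,\ldots,\ell_N)$ and fix $R$ as in Proposition~\ref{p-corner}. Since $j\geq2$, there are distinct lines $L_1,\ldots,L_N$ through the origin of $\K^j$. For small $r\in(0,R/2)$ the closed sets
\[E_i=\set{y;\ \abs{y}\geq R,\ \dist(y,L_i)\leq r}\]
are pairwise disjoint. Choose a smooth partition of unity $\chi_1,\ldots,\chi_N$ on $\K^j$ with $\chi_i=1$ on $E_i$, and apply Proposition~\ref{p-corner} to $\Lambda=\sum\chi_i(y)\ell_i(t)$.

Let $\abs{y}\leq r$ and $\abs{t}\leq r$. By (i), $u_g(y,t)\leq f(t)$. By (ii) for the line $y+L_i$, we have $u_g(y,t)\geq\ell_i(t)$ for each $i$. So $u_g(y,t)=f(t)$.
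\end{proof}

\section{Rotational derivatives near the boundary}

In this section and the next, $\K=\Real$ and $\Omega=B$. A skew-symmetric matrix $A$ defines the vector field $V_A(x)=Ax$, which is tangent to $S$.

\begin{lem}\label{l-rot}
Let $g\in C^1(S)$ and let $\ell$ be an affine function with $V_Ag\geq\ell$ on $S$. Then $V_Au_g\geq\ell$ at each point of $B$ where $u_g$ is differentiable.
\end{lem}

\begin{proof}
For $s>0$ and $x\in S$ we have
\[u_g(e^{sA}x)\geq u_g(x)+\int_0^s\ell(e^{rA}x)\,dr.\]
The integral is an affine function of $x$, so both sides are solutions in $B$. By Theorem~\ref{t-HL} the inequality holds in $B$. It remains to subtract $u_g(x)$, divide by $s$ and let $s\to0$.
\end{proof}

We now choose the polynomial $g_*$. Put $\psi(y)=\abs{y}^4-y_1^4-y_2^4$. This function is nonnegative, and its zero set in $\Real^n$ is $P_1\cup P_2$.

\begin{lem}\label{l-reg}
For almost every $a>0$, zero is a regular value of $(g_0-a\psi)|_S$.
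\end{lem}

\begin{proof}
On $S\cap\set{\psi>0}$ it suffices that $a$ be a regular value of $g_0/\psi$, and Sard's theorem applies. On $S\cap P_1$ our function equals
\[h(t)=t_1(1-\abs{t}^2)+\abs{t}^2.\]
At a zero of $h$ we have $\abs{t}<1$, so $t$ is a local coordinate on $S\cap P_1$ there. For $k\geq2$ we have $\pr h/\pr t_k=2t_k(1-t_1)$, and on the $t_1$ axis $\pr h/\pr t_1=(1-t_1)(1+3t_1)$. The only critical point of $h$ with $\abs{t}<1$ is therefore $(-\frac13,0,\ldots,0)$, where $h=-\frac5{27}\neq0$. On $S\cap P_2$ the function equals $h(-t)$, and the same argument applies.
\end{proof}

Fix such an $a$ and put
\[g_*=g_0-a\psi,\qquad u_*=u_{g_*}.\]
We have $g_*\leq0$ on $P_0$ and $g_*=g_0$ on $P_1\cup P_2$. The proof of \eqref{e-pinch} therefore gives
\begin{equation}\label{e-link}
u_*(y,0)\leq0,\qquad u_*(0,t)\geq0,\qquad u_*(0,t)=1\ \mbox{ if }\abs{t}=1.
\end{equation}

\begin{prop}\label{p-bdry}
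There are open sets $U_1,\ldots,U_N\subset\Real^n$ covering $S\cap\set{g_*=0}$, skew-symmetric matrices $A_1,\ldots,A_N$ and $\eta_0>0$ with the following property. Suppose that $\norm{g-g_*}_{C^1(S)}<\eta_0$, $u_g\in C^1(B)$ and $\abs{\xi}<\eta_0$. Then $f=u_g-\langle\xi,\cdot\rangle$ satisfies
\[V_{A_i}f\geq\tfrac12\quad\mbox{on $U_i\cap\ol B$},\qquad i=1,\ldots,N.\]
At points of $S$ this refers to the derivative of $f|_S$.
\end{prop}

\begin{proof}
Let $p\in S$ with $g_*(p)=0$. By Lemma~\ref{l-reg} there is a skew-symmetric $A_p$ with $V_{A_p}g_*(p)=4$. The function $1-\langle x,p\rangle$ is positive on $S\setminus\set{p}$. Hence for $C$ large,
\[\ell_p(x):=2-C(1-\langle x,p\rangle)\leq V_{A_p}g_*(x)-1\quad\mbox{on $S$}.\]
The open half-space $U_p=\set{\ell_p>1}$ contains $p$. Select finitely many of these which cover $S\cap\set{g_*=0}$, and denote the corresponding objects by $U_i$, $A_i$, $\ell_i$.

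If $\eta_0$ is small, then $V_{A_i}g\geq\ell_i$ on $S$ and $\abs{\langle\xi,A_ix\rangle}\leq\frac12$ on $\ol B$ for all $i$. By Lemma~\ref{l-rot}, $V_{A_i}f\geq\ell_i-\frac12$ on $\ol B$, which proves the claim.
\end{proof}

\section{The proof of Theorem~\ref{main2}}

The argument is of the type used for the saddle point theorem of Rabinowitz~\cite{Ra86}. Let $U=U_1\cup\cdots\cup U_N$. Choose $\varepsilon\in(0,\frac12)$ such that $\abs{g_*}>3\varepsilon$ on $S\setminus U$. Then
\[K=\set{x\in\ol B\setminus U;\ \abs{u_*(x)}\leq3\varepsilon}\]
is a compact subset of $B$. Put $\eta=\min(\eta_0,\varepsilon/2)$.

\begin{prop}\label{p-crit}
If $\norm{g-g_*}_{C^1(S)}<\eta$ and $u_g\in C^1(B)$, then $\nabla u_g(K)$ contains every $\xi$ with $\abs{\xi}<\eta$.
\end{prop}

\begin{proof}
Let $f=u_g-\langle\xi,\cdot\rangle$ and suppose that $\nabla f$ has no zero on $K$. By \eqref{e-stab},
\begin{equation}\label{e-close}
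\abs{f-u_*}\leq\varepsilon\quad\mbox{on $\ol B$}.
\end{equation}
So the compact set $E=\set{x\in\ol B;\ \abs{f(x)}\leq2\varepsilon}$ lies in $K\cup U$.

Each point of $K$ has a neighborhood, relatively compact in $B$, on which the derivative of $f$ along some constant vector field has a positive lower bound. On $U_i$ we have the field $V_{A_i}$ of Proposition~\ref{p-bdry}. Multiply finitely many of these fields by nonnegative cut-off functions and add them. We obtain a smooth compactly supported vector field $V$ on $\Real^n$, tangent to $S$, and a constant $c>0$ such that
\[Vf\geq0\ \mbox{ on $\ol B$},\qquad Vf\geq c\ \mbox{ on $E$}.\]
Let $\Phi^s$ be the flow of $-V$. It preserves both $B$ and $S$, and $f$ is $C^1$ and nonincreasing along each orbit in $\ol B$. With $T=3\varepsilon/c$, the map $\Phi^T$ sends $\set{f\leq\varepsilon}$ into $\set{f\leq-2\varepsilon}$.

For $y\in\Real^j$ with $\abs{y}\leq1$, let $F_s(y)\in\Real^j$ be the $y$-component of $\Phi^s(y,0)$. From \eqref{e-link} and \eqref{e-close} we have $f(y,0)\leq\varepsilon$. Therefore
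\begin{equation}\label{e-flow}
f(\Phi^s(y,0))\leq\varepsilon\ \mbox{ for $s\geq0$},\qquad f(\Phi^T(y,0))\leq-2\varepsilon.
\end{equation}
If $\abs{y}=1$, then $\Phi^s(y,0)\in S$. Since $f\geq1-\varepsilon>\varepsilon$ on $S\cap\set{y=0}$, it follows that $F_s(y)\neq0$ for $\abs{y}=1$ and $0\leq s\leq T$. The map $F_0$ is the identity, so $F_T$ has a zero, by homotopy invariance of the Brouwer degree. But $f\geq-\varepsilon$ on $\ol B\cap\set{y=0}$, again by \eqref{e-link} and \eqref{e-close}. This contradicts \eqref{e-flow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The alternative is Proposition~\ref{p-crit}. Suppose that $u_g\in W^{2,p}_{\rm loc}(B)$ for some $p>n$. Then $u_g\in C^1(B)$, so $\nabla u_g(B)$ has positive measure.

A continuous map $F\in W^{1,p}_{\rm loc}(B,\Real^n)$ with $p>n$ is differentiable almost everywhere, and the measure of $F(B)$ is at most $\int_B\abs{\det DF}$ (see \cite{EG92}, \cite{MaMi73}). We apply this to $F=\nabla u_g$. At a point where $F$ is differentiable, $u_g$ has a second order Taylor expansion. Testing with the Taylor polynomial plus or minus a small multiple of the squared distance gives $\lambda_j(D^2u_g)=0$ there. Hence $\det DF=0$ almost everywhere, and $\nabla u_g(B)$ is a null set. This contradiction completes the proof.
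\end{proof}

\section{The partial Legendre transform on a cylinder}

In this section and the next we work under the assumptions of Theorem~\ref{main3}. Thus $j=n-1$ and $t\in\Real$. We write $g=t^2+\gamma$.

\begin{lem}\label{l-cyl}
Let $u$ and $v$ be a subsolution and a supersolution in $Z$, semicontinuous on $\ol Z$, such that $u-t^2$ and $v-t^2$ are bounded. If $u\leq v$ on $\pr Z$, then $u\leq v$ on $\ol Z$. Moreover, there is a unique solution $u\in C(\ol Z)$ with $u=g$ on $\pr Z$ and $u-t^2$ bounded.
\end{lem}

\begin{proof}
Take $C$ with $v+C\geq0$. For $\varepsilon>0$ the supersolution $(1+\varepsilon)v+\varepsilon C$ dominates $u$ on $\pr Z$, and also for $\abs{t}$ large. Apply Theorem~\ref{t-HL} on a truncated cylinder and let $\varepsilon\to0$. This proves the comparison statement and uniqueness.

Let $G=t^2+\chi(\abs{y})\gamma(y/\abs{y},t)$, where $\chi$ is smooth, $0\leq\chi\leq1$, $\chi=0$ near $0$ and $\chi(1)=1$. The Hessian of $G$ is bounded and $\pr_t^2G\geq\frac12$. For $A$ large, $G-A(1-\abs{y}^2)$ is convex, hence a subsolution. The function $G+A(1-\abs{y}^2)$ is concave in the $n-1$ variables $y$, hence a supersolution. Both equal $g$ on $\pr Z$. Perron's method \cite[Section 4]{CIL92} and the comparison statement give a continuous solution between them.
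\end{proof}

Let $u$ be this solution, and define
\begin{equation}\label{e-W}
W(y,\tau)=\min_{t\in\Real}\bigl(u(y,t)-\tau t\bigr),\qquad (y,\tau)\in\ol D\times\Real.
\end{equation}
The function $W$ is continuous, concave in $\tau$, and $W+\tau^2/4$ is bounded. The use of this transform follows Kiselman~\cite{Ki78}.

\begin{lem}\label{l-conc}
For every $\tau$, the function $W(\cdot,\tau)$ is concave on $\ol D$.
\end{lem}

\begin{proof}
Suppose this fails for $\tau_0$. Then there are a segment in $D$ and an affine function $\ell$ such that $W(\cdot,\tau_0)-\ell$ vanishes at both ends and is negative at some point between them. Use Euclidean coordinates $(s,y')$ in which the segment lies in $\set{y'=0}$. Let $Q\subset D$ be a thin closed cylinder whose axis is the segment, and put
\[\varphi=\ell+\varepsilon s^2-N\abs{y'}^2.\]
If $\varepsilon>0$ is small and $N$ is large, the minimum of $W(\cdot,\tau_0)-\varphi$ on $Q$ is smaller than its minimum on $\pr Q$. The same is then true of $W(\cdot,\tau)-\varphi$ for $\tau$ near $\tau_0$.

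The function $\mu(\tau)=\min_{Q\times\Real}(u-\varphi-\tau t)$ is concave. So we can choose $\tau$ near $\tau_0$ at which $\mu$ has a second order Taylor expansion. Let $(\hat y,\hat t)$ realize $\mu(\tau)$. Then $\hat y$ is an interior point of $Q$ and $\mu'(\tau)=-\hat t$. There is $C>0$ such that, for small $h$ and all $(y,t)\in Q\times\Real$,
\[u-\varphi-\tau t\geq\mu(\tau+h)+ht\geq\mu(\tau)+h(t-\hat t)-Ch^2.\]
For $t$ near $\hat t$ we take $h=(t-\hat t)/2C$. This shows that
\[u-\Bigl(\varphi+\tau t+\frac{(t-\hat t)^2}{4C}\Bigr)\]
has a local minimum at $(\hat y,\hat t)$. The Hessian of the test function has two positive eigenvalues, so its eigenvalue $\lambda_{n-1}$ is positive. This is impossible for a supersolution.
\end{proof}

As in Alvarez-Lasry-Lions~\cite{ALL97}, we obtain convexity by showing that a convex envelope is a supersolution.

\begin{prop}\label{p-conv}
The solution $u$ is convex in $t$.
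\end{prop}

\begin{proof}
The convex envelope of $u$ with respect to $t$ is
\[v(y,t)=\max_\tau\bigl(W(y,\tau)+\tau t\bigr).\]
It is continuous on $\ol Z$, satisfies $v\leq u$, and $v-t^2$ is bounded. Since $g$ is convex in $t$, we have $v=g$ on $\pr Z$. By Lemma~\ref{l-cyl} it suffices to show that $v$ is a supersolution.

Mollify $W$ in $(y,\tau)$ with a nonnegative radial kernel of radius $\varepsilon$, and subtract $\varepsilon\tau^2$. The resulting function $W_\varepsilon$ is smooth for $\abs{y}<1-\varepsilon$. It is concave in $y$ by Lemma~\ref{l-conc}, and $\pr_\tau^2W_\varepsilon\leq-2\varepsilon$. Moreover $W_\varepsilon+(\frac14+\varepsilon)\tau^2$ is bounded uniformly in $\varepsilon$, and $W_\varepsilon\to W$ locally uniformly. Therefore $v_\varepsilon=\max_\tau(W_\varepsilon+\tau t)$ is smooth, and $v_\varepsilon\to v$ locally uniformly in $Z$.

Each point of the domain of $v_\varepsilon$ lies on a hypersurface $t=-\pr_\tau W_\varepsilon(y,\tau)$ with $\tau$ fixed. Along this hypersurface,
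\[v_\varepsilon-\tau t=W_\varepsilon(y,\tau),\qquad \pr_t(v_\varepsilon-\tau t)=0.\]
Differentiating the first identity twice and using the second, we see that the restriction of $D^2v_\varepsilon$ to the tangent hyperplane is given by $D^2_yW_\varepsilon\leq0$. Hence $\lambda_{n-1}(D^2v_\varepsilon)\leq0$. A locally uniform limit of supersolutions is a supersolution, so the proof is complete.
\end{proof}

\section{The proof of Theorem~\ref{main3}}

Put $\eta=\frac1{200}$ and $\delta=\frac1{10}$. We first compare the values of $W$ near the axis with those on the boundary.

\begin{lem}\label{l-Wbounds}
We have
\begin{align}
&\abs{W(y,\tau)}\leq\eta&&\mbox{for $\abs{y}\leq\tfrac12$, $\abs{\tau}\leq1$},\label{e-Win}\\
&W(y,\tau)\leq-\tfrac1{10}&&\mbox{for $\abs{y}=1$, $\abs{\tau}\leq\delta$}.\label{e-Wout}
\end{align}
\end{lem}

\begin{proof}
Let $\abs{y}\leq\frac12$. The line $y+\Real e_1$ meets $\pr D$ at points where $\sigma=1$. Above these points $g\geq t^2+\sin t-\eta\geq t-\eta$. We also have $u\geq t$ for $\abs{t}$ large. Apply Lemma~\ref{l-plane}(ii) to the plane $(y+\Real e_1)\times\Real$ in a long truncated cylinder. It gives $u(y,t)\geq t-\eta$. With $e_2$ in place of $e_1$ we get $u(y,t)\geq-t-\eta$. Since $g\leq\eta$ on $\pr D\times\set{0}$, Lemma~\ref{l-plane}(i) gives $u(y,0)\leq\eta$. These three bounds imply \eqref{e-Win}.

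For $\abs{y}=1$ we insert $t=-\sigma/2$ in \eqref{e-W}. Using $\sigma\sin(\sigma/2)\geq\sigma^2\sin\frac12\geq\frac9{20}\sigma^2$, we obtain
\[W(y,\tau)\leq\Bigl(\frac14-\frac9{20}+1\Bigr)\sigma^2-1+\eta+\frac\delta2\leq-\frac15+\eta+\frac\delta2<-\frac1{10}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
After Lemma~\ref{l-cyl} and Proposition~\ref{p-conv}, only the assertion on the jump remains. Let $I(y,t)$ be the subdifferential of the convex function $u(y,\cdot)$ at $t$. It is a compact interval, and
\begin{equation}\label{e-subd}
\tau\in I(y,t)\iff u(y,t)=W(y,\tau)+\tau t.
\end{equation}
Consequently $I$ is locally bounded and has closed graph on $\ol Z$. The set
\[\mathcal R=\set{(y,t)\in Z;\ I(y,t)\subset(-\delta,\delta)}\]
is therefore open. It is bounded because $u-t^2$ is bounded.

Fix $y^0$ with $\abs{y^0}\leq\frac14$. By Lemma~\ref{l-conc} there are affine functions $\ell_\pm\geq W(\cdot,\pm\delta)$ on $\ol D$ with equality at $y^0$. By \eqref{e-Win}, $\abs{\ell_\pm(y^0)}\leq\eta$, and $\ell_\pm\geq-\eta$ on the ball of radius $\frac14$ about $y^0$. So $\abs{\nabla\ell_\pm}\leq8\eta$, and
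\begin{equation}\label{e-ell}
\ell_\pm\geq-11\eta>-\tfrac1{10}\quad\mbox{on $\ol D$}.
\end{equation}
Put
\[w(y,t)=\max\bigl(\ell_-(y)-\delta t,\ \ell_+(y)+\delta t\bigr).\]
Through each point passes a hyperplane on which $w$ is affine. Hence $w$ is a supersolution.

We claim that $u\leq w$ on $\pr\mathcal R$. At any $(y,t)\in\pr\mathcal R$, the interval $I(y,t)$ meets $[-\delta,\delta]$. If $\abs{y}=1$, then \eqref{e-subd}, \eqref{e-Wout} and \eqref{e-ell} give $u\leq-\frac1{10}+\delta\abs{t}\leq w$. If $\abs{y}<1$, then $I(y,t)$ is not contained in $(-\delta,\delta)$, so it contains one of the numbers $\pm\delta$. For that sign, $u=W(y,\pm\delta)\pm\delta t\leq w$. This proves the claim, and Theorem~\ref{t-HL} yields $u\leq w$ on $\mathcal R$.

On the other hand, $u(y^0,\cdot)\geq w(y^0,\cdot)$ by \eqref{e-W}. The two functions therefore coincide on the open set $\set{t;\ (y^0,t)\in\mathcal R}$. The slope of $w(y^0,\cdot)$ is $\pm\delta$ except at one point, so the definition of $\mathcal R$ forces this set to be empty.

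Let $t_-$ be the largest $t$ with $-\delta\in I(y^0,t)$, and let $t_+$ be the smallest $t$ with $\delta\in I(y^0,t)$. Then $t_-\leq t_+$, and $(y^0,t)\in\mathcal R$ for $t_-<t<t_+$. We conclude that $t_-=t_+$ and $[-\delta,\delta]\subset I(y^0,t_+)$. This is the required jump.
\end{proof}

\section{Examples}

We end with two applications of the constructions of section 3.

\subsection{A dense set of corners}

Let $\Omega\subset\K^n$ and $R$ be as in Proposition~\ref{p-corner}. Let $s_1,s_2,\ldots$ be distinct points which are dense in $(-R/2,R/2)$, and put
\[F(s)=\sum_{k\geq1}2^{-k^2}\abs{s-s_k}.\]
This convex function has a corner at each $s_k$.

\begin{thm}
There is $g\in C^\infty(\pr\Omega)$ such that $u_g(0,t)=F(\re t_1)$ for $\abs{t}\leq R/2$.
\end{thm}

\begin{proof}
Put $\theta(s)=\sum_{s_k<s}2^{-k}\in[0,1]$. Take a smooth $\chi:\Real\to[-1,1]$ which equals $-1$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and let $\chi_k(\theta)=\chi\bigl(2^k(\theta-\theta(s_k))\bigr)$. Then $\chi_k(\theta(s))=1$ for $s>s_k$ and $\chi_k(\theta(s))=-1$ for $s\leq s_k$. Let $\vartheta:\K^j\to[0,1]$ be smooth and equal to $\abs{y_1}^2/\abs{y}^2$ for $\abs{y}\geq R$. The series
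\[\Lambda(y,t)=\sum_{k\geq1}2^{-k^2}\chi_k(\vartheta(y))(\re t_1-s_k)\]
converges locally uniformly with all derivatives, and $\Lambda\leq F(\re t_1)$.

Given $s$, choose a line through the origin of $\K^j$ on which $\abs{y_1}^2=\theta(s)\abs{y}^2$. For $y$ on this line with $\abs{y}\geq R$, the function $\Lambda(y,\cdot)$ does not depend on $y$, and it takes the value $F(s)$ when $\re t_1=s$. The two parts of Proposition~\ref{p-corner} now give the result.
\end{proof}

\subsection{Uniformly elliptic approximations}

Let $\K=\Real$ and $\varepsilon>0$. The equation
\[\lambda_j(D^2u)+\varepsilon\Delta u=0\]
is uniformly elliptic. It satisfies the comparison principle and has a unique viscosity solution $u^\varepsilon\in C(\ol B)\cap C^1(B)$ with boundary value $g_0$ (see \cite{CC95}, \cite{CIL92}). The proof of Proposition~\ref{p-lip} bounds the Lipschitz constant of $u^\varepsilon$ independently of $\varepsilon$. Every uniform limit as $\varepsilon\to0$ solves \eqref{e-main}, so $u^\varepsilon\to u_{g_0}$. From Theorem~\ref{main} and the Arzel\`a-Ascoli theorem we deduce

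\begin{thm}
For $1<j<n$, the gradients $\nabla u^\varepsilon$, $0<\varepsilon\leq1$, are uniformly bounded on $B$, but they are not equicontinuous on any neighborhood of the origin.
\end{thm}

\end{document}
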